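\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,fullpage}
\usepackage{hyperref}\hypersetup{colorlinks=true, citecolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Fl}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\seg}[2]{\llbracket #1,#2\rrbracket}
\DeclareMathOperator{\spt}{spt}

\title[Existence for multi-material transport]{A short proof of existence for the multi-material transport problem with arbitrary marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

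\begin{document}

\begin{abstract}
We give a short proof of the theorem of Marchese, Massaccesi, Stuvard and Tione that $m$ goods, with arbitrary compactly supported initial and final distributions in $\R^n$, can be moved along a network of least cost. The cost of a network is the relaxation, in the flat norm, of a monotone subadditive cost on finite graphs. We add to each approximating graph an auxiliary graph of small mass, remove the cycles of the union, and discard the auxiliary edges before the cost is evaluated. Beyond the basic properties of the flat norm, the only tool is the compactness theorem for normal currents. No slicing, decomposition theorem or integral representation of the cost is needed.
\end{abstract}

\maketitle

\noindent{\sc Keywords:} Branched transportation, Multi-material transport, Flat norm, Network flows.

\medskip\noindent{\sc MSC:} 49Q10, 49Q15, 49Q20.

\setcounter{tocdepth}{1}
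\tableofcontents

\section{Introduction}

When it is cheaper to ship goods together than separately, networks of least cost develop branches. Gilbert \cite{Gilbert} studied this effect for finitely many sources and sinks. Xia \cite{Xia} and Maddalena, Solimini and Morel \cite{MSM} extended the model to arbitrary measures, with a cost per unit length equal to a power of the flow. Brancolini and Wirth \cite{BW} allowed any non-decreasing, subadditive, lower semi-continuous cost.

The multi-material problem concerns $m$ goods which share one network. Each edge carries a vector $\theta\in\R^m$ of signed flows and costs $\cost(\theta)$ per unit length. Marchese, Massaccesi and Tione \cite{MMT} introduced the problem for integer flows and finitely many terminals. Marchese, Massaccesi, Stuvard and Tione \cite{MMST} then allowed arbitrary marginals. In their model a network is a normal $1$-current with coefficients in $\R^m$, and its energy $\E$ is obtained from the cost of finite graphs by relaxation in the flat norm. Their main result \cite[Theorem 3.10]{MMST} says that a network of least energy always exists. This is the theorem we reprove. The results of \cite{MMST} on finiteness of the energy, stability and integral representation are neither used nor reproved here.

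The difficulty is that a bound on the energy gives no bound on the mass. In \cite{MMST} this is overcome by replacing each component of a competitor with its acyclic part \cite{PS}. A slicing argument shows that the relaxed energy does not increase \cite[Proposition 5.5]{MMST}. The mass is then estimated by means of the splitting into rectifiable and diffuse parts \cite{Silhavy}, the additivity of the energy on disjoint sets \cite{White}, Smirnov's decomposition into curves \cite{Smirnov,PS}, and the integral representation of the single-material energy \cite[Proposition 2.32]{BW}. We know of no other proof in this generality. When $\cost$ is a norm, as in \cite{LSW}, energy and mass are comparable and the difficulty disappears. When $m=1$, one can combine the elementary existence theorem \cite[Theorem 2.10]{BW}, which concerns the weak-$*$ relaxation, with the theorem of Marchese and Wirth \cite[Theorem 5]{MW} that the two relaxations agree. The latter again uses Smirnov's decomposition and integral representations, as well as the approximation theorem of \cite{CFM}.

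Our proof modifies only finite graphs. Let $P$ be a graph of almost minimal cost whose boundary is close to the datum in the flat norm. The mass of $\partial P$ may be very large, so removing the cycles of $P$ does not help (Remark \ref{r:example}). However, by the definition of the flat norm, there is a graph $R$ of small mass such that $\partial(P+R)$ has controlled mass. We remove the cycles of $P+R$, one material at a time, while keeping the edges of $P$ and of $R$ in separate lists. This leaves two graphs $P'$ and $R'$ with bounded flow on every edge, and for bounded flows the cost controls the mass. The two needs of the direct method are now met by different objects: $P'+R'$ lies in a compact set of currents, and $P'$ costs no more than $P$. As the mass of $R'$ tends to zero, the two have the same limit, which is a minimizer.

Most of the ingredients are known. Removing cycles from a flow on a finite graph is classical \cite{FoFu}. Its use to bound the mass of approximating graphs goes back to \cite{Xia}, and the closest model for our argument is the proof of \cite[Theorem 2.10]{BW}, where the vertices are also projected onto a convex set. Cycles are removed one material at a time in \cite{MMT,MMST}. The correction $R$ appears in \cite[Section 3]{MW}, for $m=1$ and costs with finite slope at the origin, an assumption which makes the cost of $R$ small. What we add is the observation that \emph{the cost of $R$ never has to be estimated}, because $R$ can be discarded once the cycles have been removed. This is what lets the discrete argument work for the flat relaxation, for all costs and all $m$.

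Section \ref{s:notation} fixes the notation, and Section \ref{s:problem} states the problem and the theorem. Section \ref{s:prelim} contains two elementary lemmas and the construction of $P'$ and $R'$. We pass to the limit in Section \ref{s:existence}.

\section{Basic notation}\label{s:notation}

Fix $n\geq 2$ and $m\geq 1$. We write $|\cdot|$ for the Euclidean norm on $\R^n$, $e_1,\dots,e_m$ for the standard basis of $\R^m$, and $|\theta|_1:=\sum_j|\theta_j|$ for $\theta\in\R^m$. The image of a measure $\nu$ under a map $p$ is $p_\sharp\nu$.

By a \emph{$k$-current} we mean a current with coefficients in $\R^m$, that is, an $m$-tuple $T=(T_1,\dots,T_m)$ of real $k$-currents in $\R^n$. The boundary is taken componentwise, and the mass is $\M(T):=\sum_j\M(T_j)$. A $0$-current of finite mass is a finite $\R^m$-valued measure. A $1$-current of finite mass is a finite $\R^{n\times m}$-valued measure, and $\partial T=-{\rm div}\,T$. A current is \emph{normal} if it has compact support and both it and its boundary have finite mass. It is \emph{polyhedral} if it is a finite combination of oriented simplexes with coefficients in $\R^m$. In particular, polyhedral $0$-currents are measures with finite support. The oriented segment from $x$ to $y$ is denoted by $\seg{x}{y}$, so that $\partial\seg{x}{y}=\delta_y-\delta_x$ and $\seg{x}{x}=0$.

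As in \cite[\S 4.6]{MMST}, the \emph{flat norm} of a polyhedral $k$-current $Z$ is
\begin{equation}\label{e:flat}
\Fl(Z):=\inf\{\M(Z-\partial R)+\M(R)\,:\,R \text{ is a polyhedral $(k+1)$-current}\},
\end{equation}
and the \emph{flat currents} are obtained by completion. Normal currents are flat, and flat currents satisfy
\begin{equation}\label{e:basic}
\Fl(\partial T)\leq\Fl(T)\leq\M(T);
\end{equation}
see \cite[4.1.12, 4.1.23, 4.2.23]{Federer}. In \cite{MMST} the space $\R^m$ carries the Euclidean norm. This changes $\M$ and $\Fl$ by bounded factors and has no effect on the problem.

We use the compactness theorem of Federer and Fleming \cite[4.2.17(1)]{Federer}, applied to each component.

\begin{theorem}[Compactness of normal currents]\label{t:compact}
Let $K\subset\R^n$ be compact and convex, and let $T_h$ be normal $1$-currents supported in $K$ with $\sup_h\{\M(T_h)+\M(\partial T_h)\}<\infty$. Then a subsequence converges in the flat norm to a normal $1$-current supported in $K$.
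\end{theorem}

Finally, let $\nu$ be a finite $\R^m$-valued measure on a compact convex set $K$, and let $p\colon K\to K$ be a Borel map. The $1$-current $S^p$ with components $S^p_j:=\int_K\seg{p(x)}{x}\,d\nu_j(x)$ is supported in $K$ and satisfies
\begin{equation}\label{e:segments}
\partial S^p=\nu-p_\sharp\nu,\qquad \M(S^p)\leq\M(\nu)\,\sup_{x\in K}|p(x)-x|.
\end{equation}

\section{The multi-material transport problem}\label{s:problem}

We recall the model of \cite[Section 3]{MMST}.

\subsection{Fluxes}

Two finite $\R^m$-valued measures $\mu^-,\mu^+$ on $\R^n$ are \emph{compatible} if $\mu^-(\R^n)=\mu^+(\R^n)$.

\begin{defn}[Flux]
Let $\mu^-,\mu^+$ be compatible and have compact support. A \emph{flux} between $\mu^-$ and $\mu^+$ is a normal $1$-current $T$ with $\partial T=\mu^+-\mu^-$. Equivalently, it is a compactly supported $\R^{n\times m}$-valued measure with ${\rm div}\,T=\mu^--\mu^+$.
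\end{defn}

Fluxes exist. Indeed, if $\nu=\mu^+-\mu^-$ and $p$ is constant in \eqref{e:segments}, then $p_\sharp\nu=0$, so the \emph{cone} $S^p$ is a flux.

\subsection{Cost and energy}

For $\eta,\theta\in\R^m$, write $\eta\preceq\theta$ if each $\eta_j$ lies in the closed interval between $0$ and $\theta_j$.

\begin{defn}[Cost]\label{d:cost}
A \emph{cost} is a function $\cost\colon\R^m\to[0,\infty)$ such that, for all $\eta,\theta\in\R^m$:
\begin{itemize}
\item[(i)] $\cost(-\theta)=\cost(\theta)$, and $\cost$ vanishes exactly at the origin;
\item[(ii)] $\cost(\eta+\theta)\leq\cost(\eta)+\cost(\theta)$;
\item[(iii)] $\cost(\eta)\leq\cost(\theta)$ whenever $\eta\preceq\theta$.
\end{itemize}
\end{defn}

A polyhedral $1$-current is a finite sum
\begin{equation}\label{e:rep}
P=\sum_{i\in I}\theta^i\seg{x_i}{y_i},\qquad\theta^i\in\R^m.
\end{equation}
We call the representation \eqref{e:rep} \emph{reduced} if distinct segments meet at most at their endpoints. Any representation can be made reduced by subdividing the segments and merging those which coincide up to orientation.

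\begin{defn}[Energy]\label{d:energy}
For a polyhedral $1$-current with reduced representation \eqref{e:rep}, set $\E_0(P):=\sum_{i\in I}\cost(\theta^i)|y_i-x_i|$. The \emph{energy} of a flux $T$ is
\[
\E(T):=\inf\Big\{\liminf_{h\to\infty}\E_0(P_h)\,:\,\Fl(P_h-T)\to0\Big\},
\]
where $(P_h)$ ranges over the sequences of polyhedral $1$-currents with uniformly bounded supports.
\end{defn}

By (i), $\E_0(P)$ does not depend on the reduced representation. By (i) and (ii), merging segments does not increase the sum which defines it. Hence \emph{every} representation \eqref{e:rep} satisfies
\begin{equation}\label{e:overlap}
\E_0(P)\leq\sum_{i\in I}\cost(\theta^i)\,|y_i-x_i|,\qquad \M(P)\leq\sum_{i\in I}|\theta^i|_1\,|y_i-x_i|,
\end{equation}
and both are equalities if the representation is reduced.

\begin{remark}[Lower semi-continuity of the cost]
In \cite{MMST} the cost is also assumed to be lower semi-continuous. This makes $\E$ agree with $\E_0$ on polyhedral currents, and one symbol is used there for both. We need neither the assumption nor this fact.
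\end{remark}

\subsection{Statement of the existence result}

\begin{theorem}[Existence of minimizers, {\cite[Theorem 3.10]{MMST}}]\label{t:existence}
For every cost $\cost$ and all compatible $\R^m$-valued measures $\mu^-,\mu^+$ with compact support in $\R^n$, the energy $\E$ attains its infimum among the fluxes between $\mu^-$ and $\mu^+$.
\end{theorem}

As in \cite{MMST}, the infimum is allowed to be $+\infty$.

\section{Preliminaries on finite graphs}\label{s:prelim}

\subsection{A lower bound for the cost}

The first lemma corresponds to \cite[Lemma 1.3]{BW} and \cite[Lemma 5.1(6)]{MMST}.

\begin{lem}\label{l:cost}
Let $L>0$ and $c_L:=2L\sum_{j=1}^m\cost(Le_j)^{-1}$. Then $|\theta|_1\leq c_L\,\cost(\theta)$ whenever $|\theta|_1\leq L$.
\end{lem}

\begin{proof}
If $\theta_j\neq0$, let $k:=\lceil L/|\theta_j|\rceil$, so that $k\leq 2L/|\theta_j|$. By Definition \ref{d:cost},
\[
\cost(Le_j)\leq\cost(k|\theta_j|e_j)\leq k\,\cost(\theta_je_j)\leq\frac{2L}{|\theta_j|}\,\cost(\theta).
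\]
Thus $|\theta_j|\leq 2L\,\cost(Le_j)^{-1}\cost(\theta)$ for every $j$, and we sum over $j$.
\end{proof}

\subsection{Removing cycles}

The second lemma is a standard fact about a single material; compare \cite{FoFu} and \cite[Lemmas 2.5 and 2.9]{BW}. Loops and repeated edges are allowed.

\begin{lem}\label{l:flow}
Let $I$ be a finite set, let $x_i,y_i\in\R^n$ and $a_i\in\R$ for $i\in I$, and put $\rho:=\sum_{i\in I}a_i(\delta_{y_i}-\delta_{x_i})$. Then there are numbers $b_i$ between $0$ and $a_i$ such that
\begin{equation}\label{e:kirchhoff}
\sum_{i\in I}b_i(\delta_{y_i}-\delta_{x_i})=\rho
\end{equation}
and $|b_i|\leq\M(\rho)$ for every $i\in I$.
\end{lem}

\begin{proof}
Regard $i$ as an edge from $x_i$ to $y_i$. After reversing some edges, we may assume that all $a_i\geq0$. The solutions $b\in\prod_i[0,a_i]$ of \eqref{e:kirchhoff} form a non-empty compact set. Choose one which minimizes $\sum_ib_i$, and call $i$ \emph{active} if $b_i>0$. There is no directed cycle of active edges, since otherwise we could subtract a small constant from $b$ along it.

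Fix an active edge $\ell$. Let $U$ consist of $y_\ell$ and of all points that can be reached from $y_\ell$ by a directed path of active edges. No active edge leaves $U$. Since there are no cycles, $x_\ell\notin U$, so the edge $\ell$ enters $U$. Evaluating \eqref{e:kirchhoff} on $U$ gives
\[
b_\ell\leq\sum_{i\,:\,x_i\notin U,\ y_i\in U}b_i=\rho(U)\leq\M(\rho).\qedhere
\]
\end{proof}

\subsection{Graphs with approximately prescribed boundary}

The next proposition is the main step. It assumes nothing about $\M(P)$, $\M(\partial P)$ or $\spt(P)$, and it claims nothing about $\E_0(R')$.

\begin{prop}\label{p:main}
Let $\nu$ be a finite $\R^m$-valued measure supported in a non-empty compact convex set $K\subset\R^n$, and let $L:=\M(\nu)+2$. Let $0<\e\leq1$, and let $P$ be a polyhedral $1$-current with $\Fl(\partial P-\nu)<\e$. Then there are polyhedral $1$-currents $P'$ and $R'$, supported in $K$, such that:
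\begin{enumerate}
\item $\E_0(P')\leq\E_0(P)$ and $\M(P')\leq c_L\,\E_0(P)$;
\item $\M(R')\leq2\e$;
\item $\M(\partial(P'+R'))\leq L$ and $\Fl(\partial(P'+R')-\nu)\leq3\e$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: correcting the boundary.} Let $\sigma:=p_\sharp\nu$, where $p\colon K\to K$ is a Borel map with finite range. Then $\sigma$ has finite support in $K$ and $\M(\sigma)\leq\M(\nu)$. If $p$ is uniformly close enough to the identity, \eqref{e:basic} and \eqref{e:segments} give $\Fl(\sigma-\nu)<\e$. The polyhedral $0$-current $\sigma-\partial P$ then has flat norm less than $2\e$. By \eqref{e:flat}, there are a polyhedral $1$-current $R$ and a measure $A$ with finite support such that
\begin{equation}\label{e:correction}
\partial(P+R)=\sigma+A,\qquad\M(R)+\M(A)<2\e.
\end{equation}
Choose a reduced representation for each of $P$ and $R$,
\[
P=\sum_{i\in I_P}\theta^i\seg{x_i}{y_i},\qquad R=\sum_{i\in I_R}\theta^i\seg{x_i}{y_i},
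\]
with disjoint index sets, and put $I:=I_P\cup I_R$. Segments of $P$ may overlap segments of $R$; we do not merge them.

\smallskip
\emph{Step 2: bounding the flows.} Let $\pi\colon\R^n\to K$ be the nearest-point projection, and write $\bar x_i:=\pi(x_i)$, $\bar y_i:=\pi(y_i)$. Then $|\bar y_i-\bar x_i|\leq|y_i-x_i|$. Since $\pi_\sharp\sigma=\sigma$, \eqref{e:correction} gives
\[
\rho:=\sum_{i\in I}\theta^i(\delta_{\bar y_i}-\delta_{\bar x_i})=\pi_\sharp(\sigma+A)=\sigma+\pi_\sharp A.
\]
As $\M(\pi_\sharp A)\leq\M(A)<2\e$, we have $\M(\rho)\leq L$ and $\Fl(\rho-\nu)\leq3\e$. Apply Lemma \ref{l:flow} to each of the $m$ components of the sum defining $\rho$. We obtain vectors $\eta^i\in\R^m$, $i\in I$, with
\begin{equation}\label{e:eta}
\eta^i\preceq\theta^i,\qquad|\eta^i|_1\leq\sum_{j=1}^m\M(\rho_j)\leq L,\qquad\sum_{i\in I}\eta^i(\delta_{\bar y_i}-\delta_{\bar x_i})=\rho.
\end{equation}

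\smallskip
\emph{Step 3: separating the two graphs.} Define
\[
P':=\sum_{i\in I_P}\eta^i\seg{\bar x_i}{\bar y_i},\qquad R':=\sum_{i\in I_R}\eta^i\seg{\bar x_i}{\bar y_i}.
\]
Both are supported in $K$, by convexity. By \eqref{e:eta} we have $\partial(P'+R')=\rho$, which proves (3). By \eqref{e:overlap} and \eqref{e:eta},
\[
\M(R')\leq\sum_{i\in I_R}|\theta^i|_1\,|y_i-x_i|=\M(R)<2\e,
\]
which proves (2). Finally, the monotonicity of $\cost$ gives
\[
s:=\sum_{i\in I_P}\cost(\eta^i)\,|\bar y_i-\bar x_i|\leq\sum_{i\in I_P}\cost(\theta^i)\,|y_i-x_i|=\E_0(P).
\]
The first inequality in \eqref{e:overlap} gives $\E_0(P')\leq s$. The second, with Lemma \ref{l:cost} applied to each $\eta^i$, gives $\M(P')\leq c_Ls$. This proves (1).
\end{proof}

\section{Proof of the existence theorem}\label{s:existence}

\begin{proof}[Proof of Theorem \ref{t:existence}]
Let $\nu:=\mu^+-\mu^-$ and $L:=\M(\nu)+2$, and let $K$ be a non-empty compact convex set containing $\spt(\nu)$. Let $W$ be the infimum of $\E$ among the fluxes between $\mu^-$ and $\mu^+$. If $W=+\infty$, any flux is a minimizer, for instance a cone with vertex in $K$. Assume therefore that $W<\infty$.

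For each integer $h\geq1$, choose a flux $S_h$ with $\E(S_h)<W+1/h$. By Definition \ref{d:energy}, there is a polyhedral $1$-current $P_h$ with
\[
\E_0(P_h)<W+\frac1h,\qquad\Fl(P_h-S_h)<\frac1h.
\]
By \eqref{e:basic} we have $\Fl(\partial P_h-\nu)<1/h$. Let $P_h'$ and $R_h'$ be given by Proposition \ref{p:main} with $\e=1/h$. The currents $T_h:=P_h'+R_h'$ are supported in $K$ and satisfy
\[
\M(T_h)\leq c_L\Big(W+\frac1h\Big)+\frac2h,\qquad\M(\partial T_h)\leq L,\qquad\Fl(\partial T_h-\nu)\leq\frac3h.
\]
By Theorem \ref{t:compact}, a subsequence converges in the flat norm to a normal current $T$ supported in $K$. By \eqref{e:basic} we have $\partial T=\nu$, so $T$ is a flux between $\mu^-$ and $\mu^+$. Along the same subsequence,
\[
\Fl(P_h'-T)\leq\Fl(T_h-T)+\M(R_h')\longrightarrow0.
\]
The currents $P_h'$ are polyhedral and supported in $K$, so they are admissible in the definition of $\E(T)$. Since $\E_0(P_h')\leq\E_0(P_h)<W+1/h$, we conclude that $\E(T)\leq W$.
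\end{proof}

\begin{remark}[Bounds on the minimizer]
The minimizer just found is supported in $K$. By the lower semi-continuity of the mass, it also satisfies $\M(T)\leq c_L\,\E(T)$, with the explicit constant of Lemma \ref{l:cost}. No bound on the supports of the $P_h$ was used. The proof is therefore unchanged if the condition on the supports is dropped from Definition \ref{d:energy}, as in \cite[\S 4.8]{MMST}.
\end{remark}

\begin{remark}[Why the correction is needed]\label{r:example}
Let $m=1$, $\cost(\theta)=|\theta|^{1/2}$ and $\nu=0$. For $h\geq2$, take the oriented boundary of a square of side $h^{-2}$, delete a segment of length $h^{-4}$, and let $P_h$ be the remaining arc with multiplicity $h^3$. Then
\[
\Fl(P_h)\leq\frac2h,\qquad\E_0(P_h)\leq\frac4{\sqrt h},\qquad\M(P_h)=4h-\frac1h.
\]
Thus $P_h$ approximates the minimizer $T=0$ both in the flat norm and in energy, and it contains no cycle, yet its mass diverges. The deleted segment, with multiplicity $h^3$, is a correction of mass $1/h$. It closes the arc into a cycle, which Lemma \ref{l:flow} then removes.
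\end{remark}

\end{document}
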